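\documentclass[10pt,final]{IEEEtran}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\s}[1]{\boldsymbol{#1}}
\newcommand{\step}[2]{\stackrel{\textnormal{#1}}{#2}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\allowdisplaybreaks

\begin{document}

\title{Gaussian Source Coding with\\ Cooperative Base-Stations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two base stations (BSs) observe correlated Gaussian sources, confer over a rate-limited link for any number of rounds, and then describe the sources to a receiver under mean-squared error. We determine what the conference is worth in two modes. If the receiver overhears it (Mode~A), we find the entire rate-distortion region. If it is private (Mode~B), we find the least conference rate exactly whenever the sum rate is at or above the non-cooperative minimum. This solves the Gaussian cascade and triangular source-coding problems in which the relay has the better side information and the encoder does not know it. Below that minimum, we give bounds that agree to first order at small distortion: each conference bit divides the excess rate over centralised coding by four. All of the converses follow from one entropy-power inequality for interactive protocols, which we prove directly.
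\end{abstract}

\section{Introduction \& Main Results}

\IEEEPARstart{W}{hat} does a backbone link between two base stations (BSs) buy? Timo and Wigger~\cite{TW}, building on~\cite{Tuncel}, gave exact answers for lossless broadcasting with helper BSs of two kinds. A helper of the first kind learns about the main BS's transmission over the backbone. A helper of the second kind has its own noisy view of the source.

Their model leaves out two things. A helper may have both resources and combine them before it transmits. The reconstruction may also be lossy. These lead to open problems even with one receiver, noiseless links and Gaussian sources. Without the backbone, that network is the two-encoder problem solved by Oohama~\cite{Oohama} and by Wagner, Tavildar and Viswanath~\cite{WTV}. With the backbone, it contains the cooperating encoders of Kaspi and Berger~\cite{KB} and cascade source coding with side information at the relay~\cite{VTD,CSE}.

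This paper studies the Gaussian network with the backbone. We let the BSs confer in both directions for any number of rounds, and we distinguish two modes.
\begin{itemize}
\item \emph{Mode A:} The conference takes place over the air. The receiver hears it, and it counts towards the BSs' rates.
\item \emph{Mode B:} The conference takes place on a private link.
\end{itemize}
Theorem~\ref{Thm:A} gives the complete region in Mode~A. Cooperation lets one BS take over load from the other, but it never lowers the sum rate. Theorem~\ref{Thm:B} gives the exact price of such a transfer in Mode~B, and it settles the case in which the receiver wants only one source (Corollary~\ref{Cor}). A private conference can also lower the sum rate. Theorem~\ref{Thm:Sum} determines this gain to first order in the distortion, uniformly in the conference rate. We do not determine that gain exactly, and we do not treat lossy broadcasting to several receivers~\cite{NTG}.

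Section~\ref{Sec:Prelim} sets up the model, and Section~\ref{Sec:Limits} states the results. Sections~\ref{Sec:EPI} to~\ref{Sec:EPI:n} state and prove the entropy-power inequality. The coding theorems are proved in Sections~\ref{Sec:A:Con} to~\ref{Sec:Sum:Ach}.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Notation}

Logarithms are natural, and rates are in nats per source symbol. Boldface letters denote sequences of length $n$. The entropy power of a random vector in $\mathbb{R}^n$ is
\begin{equation*}
N(\s{X}) := \frac{1}{2\pi e}\, e^{2h(\s{X})/n},
\end{equation*}
and $N(\s{X}|\s{Y})$ is defined in the same way from $h(\s{X}|\s{Y})$. All maps are measurable.

\subsection{Source Setup}

BS(1) observes $\s{X}$ and BS(2) observes $\s{Y}$. The pairs $(X_i,Y_i)$ are independent and identically distributed (iid) copies of a Gaussian pair $(X,Y)$ with zero means, unit variances and correlation $\rho\in(0,1)$. BS($k$) transmits at rate $R_k$. The receiver must estimate $\s{X}$ and $\s{Y}$ with per-letter mean-squared errors $D_1>0$ and $D_2>0$. We write
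\begin{equation*}
\nu := 1-\rho^2,\quad
\theta := e^{-2(R_1+R_2)},\quad
\omega_k := \nu e^{-2R_k}+\rho^2\theta .
\end{equation*}

\subsection{No Base-Station Cooperation}

If the BSs encode separately, then $(R_1,R_2,D_1,D_2)$ is achievable if and only if~\cite{Oohama,WTV}
\begin{subequations}\label{Eqn:WTV}
\begin{align}
D_k &\geq \omega_k,\quad k=1,2,\label{Eqn:WTVa}\\
D_1D_2 &\geq \nu\theta+\rho^2\theta^2.\label{Eqn:WTVb}
\end{align}
\end{subequations}
We use only the sufficiency of~\eqref{Eqn:WTV}, which comes from Berger-Tung coding~\cite{Berger,Tung}. Its necessity is a special case of our converses.

\subsection{Base-Station Cooperation}

A code begins with a conference $T=(T_1,\ldots,T_J)$, where $J$ is arbitrary and may depend on $n$. The message $T_j$ lies in a fixed finite set $\set{T}_j$. It is a function of $(\s{X},T_1,\ldots,T_{j-1})$ for odd $j$, and of $(\s{Y},T_1,\ldots,T_{j-1})$ for even $j$. The BSs then send
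\begin{equation*}
M_1=f_1(\s{X},T)\in\set{M}_1,\qquad M_2=f_2(\s{Y},T)\in\set{M}_2
\end{equation*}
to the receiver. Put $m_k:=\frac1n\log|\set{M}_k|$ and
\begin{equation*}
c_1:=\frac1n\sum_{j\text{ odd}}\log|\set{T}_j|,\qquad
c_2:=\frac1n\sum_{j\text{ even}}\log|\set{T}_j|.
\end{equation*}
The \emph{conference rate} is $c_1+c_2$.

\subsection{Mode A (the receiver overhears the conference)}

The receiver computes its estimates from $(T,M_1,M_2)$. The rate of BS($k$) is $c_k+m_k$.

\subsection{Mode B (the conference is private)}

The receiver computes its estimates from $(M_1,M_2)$. The rate of BS($k$) is $m_k$.

\begin{definition}
A tuple $(C,R_1,R_2,D_1,D_2)$ is \emph{achievable} in a given mode if, for every $\epsilon>0$, some code has conference rate at most $C+\epsilon$, BS rates at most $R_k+\epsilon$ and distortions at most $D_k+\epsilon$.
\end{definition}

\section{Information-Theoretic Limits of\\ BS Cooperation}\label{Sec:Limits}

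\subsection{Mode A}

\begin{theorem}\label{Thm:A}
A tuple $(C,R_1,R_2,D_1,D_2)$ is achievable in Mode~A if and only if~\eqref{Eqn:WTVb} holds and, for $k=1,2$,
\begin{equation}\label{Eqn:A}
D_k\geq\max\Big\{\theta,\ \nu e^{-2R_k}+\rho^2\theta\, e^{-2\min\{C,R_k\}}\Big\}.
\end{equation}
One conference message suffices.
\end{theorem}

The proof is in Sections~\ref{Sec:A:Con} and~\ref{Sec:A:Ach}.

\subsection{Mode B}

\begin{theorem}\label{Thm:B}
Every tuple that is achievable in Mode~B satisfies
\begin{subequations}
\begin{align}
D_k&\geq\max\big\{\theta,\ e^{-2C}\omega_k\big\},\quad k=1,2,\label{Eqn:Ba}\\
D_1D_2&\geq\nu\theta+\rho^2\theta^2e^{-2C}.\label{Eqn:Bb}
\end{align}
\end{subequations}
A tuple that satisfies~\eqref{Eqn:WTVb} is achievable in Mode~B if and only if it satisfies~\eqref{Eqn:Ba}. In that case, one conference message suffices.
\end{theorem}

The proof is in Sections~\ref{Sec:B:Con} and~\ref{Sec:B:Ach}. In particular, suppose that some division of the sum rate $R_1+R_2$ would achieve $(D_1,D_2)$ without cooperation. Then~\eqref{Eqn:WTVb} holds and $D_k\geq\theta$. The least conference rate for the given division is therefore
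\begin{equation*}
\frac12\log\max\Big\{1,\ \frac{\omega_1}{D_1},\ \frac{\omega_2}{D_2}\Big\}.
\end{equation*}

The next theorem concerns smaller sum rates. Let $R_\text{sum}(C)$ be the infimum of $R_1+R_2$ in Mode~B for fixed $(C,D_1,D_2)$, and put
\begin{equation*}
R_\text{joint}:=\frac12\log\frac{\nu}{D_1D_2}.
\end{equation*}
For the distortions considered below, $R_\text{joint}$ is the rate needed by one encoder that sees both sources.

\begin{theorem}\label{Thm:Sum}
Let $D_1,D_2<\nu/2$ and $d:=\min\{D_1,D_2\}/\nu$. For every $C\geq0$,
\begin{equation*}
R_\text{sum}(C)=R_\text{joint}+\eta\,\frac{\rho^2D_1D_2}{2\nu^2}\,e^{-2C},
\end{equation*}
where $1-d\leq\eta\leq1/(1-2d)$.
\end{theorem}

The proof is in Sections~\ref{Sec:Sum:Con} and~\ref{Sec:Sum:Ach}.

\subsection{Cascade and triangular networks}

Suppose that only $\s{X}$ is wanted, so that BS(2) is a helper. The network is a triangle, and it is a cascade when $R_1=0$. We also give the receiver side information $\s{Z}$, and we ask the helper to form its own estimate of $\s{X}$.

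\begin{corollary}\label{Cor}
Let $(\s{X},\s{Y},\s{Z})$ be iid and jointly Gaussian, with $X\leftrightarrow Y\leftrightarrow Z$ a Markov chain. Put $v:=\Var(X|Y)$ and $\sigma^2:=\Var(X|Z)$, and assume $0<v<\sigma^2$. In Mode~B, the distortions $D_\text{h}$ at the helper and $D$ at the receiver are jointly achievable if and only if $D_\text{h}\geq ve^{-2C}$ and
\begin{equation*}
D\geq e^{-2R_1}\max\Big\{\sigma^2e^{-2R_2},\ e^{-2C}\big(v+(\sigma^2-v)e^{-2R_2}\big)\Big\}.
\end{equation*}
One conference message, from BS(1) to BS(2), suffices.
\end{corollary}

The proof is in Section~\ref{Sec:Cor}. The second term depends on $C$ and $R_1$ only through $C+R_1$. Until the first term takes over, a bit sent to the helper is worth exactly as much as a bit sent straight to the receiver, although the helper has no extra rate with which to forward it.

\subsection{Example for Corollary~\ref{Cor}}

Take a cascade with $\rho^2=0.9$ and no receiver side information. Let the first hop carry half a bit and the second hop two bits. The cut-set bound gives $D\geq0.0625$. A helper that estimates $\s{X}$ and recompresses the estimate attains $D\approx0.1094$. A helper that forwards the first message unchanged, and quantises $\s{Y}$ with its remaining rate, attains $D\approx0.1063$. The optimum is $D=5/64\approx0.0781$.

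\subsection{Other work}

Kaspi and Berger~\cite{KB} introduced encoders that hear one another's messages. Sefidgaran and Tchamkerten~\cite{ST} treated a private one-way link and solved several lossless cases. Our codes for Theorems~\ref{Thm:A} and~\ref{Thm:B} are Gaussian versions of the decode-and-rebin codes in those papers, so the contribution of these two theorems lies in their converses. Interaction in the Gaussian CEO problem was studied in~\cite{PRT}. Zamir and Berger~\cite{ZB} showed that the excess rate in Theorem~\ref{Thm:Sum} vanishes at high resolution when $C=0$.

For the Gaussian cascade, Vasudevan, Tian and Diggavi~\cite{VTD} solved the opposite order, in which the receiver has the better side information. The order in Corollary~\ref{Cor} has been solved when the first encoder also knows $\s{Y}$~\cite{PW,CPW}, and under common-reconstruction constraints~\cite{ATSP}. Cuff, Su and El Gamal~\cite{CSE} gave general inner and outer bounds for the cascade. To our knowledge, the region in Corollary~\ref{Cor} was not previously known.

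The closest converse technique is Courtade's strong entropy-power inequality~\cite{Courtade}, which we discuss next.

\section{An Entropy-Power Inequality for\\ Interactive Protocols}\label{Sec:EPI}

\subsection{Setup and Main Result}

Call a finite-valued function $\Pi$ of $(\s{X},\s{Y})$ a \emph{transcript} if each of its level sets is a product set $\set{A}\times\set{B}\subseteq\mathbb{R}^n\times\mathbb{R}^n$. In any code, $(T,M_2)$ and $(T,M_1,M_2)$ are transcripts. Indeed, once all message values are fixed, each message imposes a condition on $\s{X}$ alone or on $\s{Y}$ alone.

\begin{lemma}\label{Lem:EPI}
Every transcript $\Pi$ satisfies
\begin{equation}\label{Eqn:EPI}
\nu\, e^{2I(\s{X};\s{Y}|\Pi)/n}\ \geq\ \nu+\rho^2e^{-2H(\Pi)/n}.
\end{equation}
\end{lemma}

The proof is in Sections~\ref{Sec:EPI:1} and~\ref{Sec:EPI:n}. It establishes a stronger statement for each level set separately. Put $\beta:=\rho/\nu$. If the source is conditioned on any product set of positive probability, then
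\begin{equation}\label{Eqn:Rect}
e^{-2I(\s{X};\s{Y})/n}+\beta^2N(\s{X}|\s{Y})\,N(\s{Y}|\s{X})\leq1.
\end{equation}

\subsection{Discussion}

Lemma~\ref{Lem:EPI} says that a conversation of finite rate leaves a definite amount of dependence between the sources. When $\Pi$ consists of one message and one reply, the lemma follows from the conditional form of Courtade's inequality~\cite{Courtade}; see also~\cite{CJ}. Those papers also derive~\eqref{Eqn:WTVb} from such an inequality, and we follow their route in the sum-rate bounds.

Courtade's inequality requires $\s{Y}$ to be the output of a Gaussian channel with input $\s{X}$. After BS(2) has spoken, this is no longer so. The inequality~\eqref{Eqn:Rect} allows both sides to be reweighted, and this is what permits any number of rounds. Its proof combines the rotation in Rioul's proof of the entropy-power inequality~\cite{Rioul} with a bound on how fast the quantiles of an exponential family move. The passage to $n$ letters uses Kaspi's auxiliary variable~\cite{Kaspi}.

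\section{Proof of Lemma~\ref{Lem:EPI} --- One Letter}\label{Sec:EPI:1}

Let $\gamma$ be the density of $(X,Y)$. Call a density on $\mathbb{R}^n\times\mathbb{R}^n$ \emph{regular} if it has the form
\begin{equation}\label{Eqn:Regular}
p(\s{x},\s{y})=f(\s{x})\,g(\s{y})\prod_{i=1}^n\gamma(x_i,y_i),
\end{equation}
where $f$ and $g$ are continuous and lie between two positive constants. A regular density, its marginals and its conditionals are within constant factors of Gaussian densities. Their logarithms are therefore integrable.

In this section $n=1$ and $(X,Y)$ has a regular density. We prove
\begin{equation}\label{Eqn:Scalar}
N(Y)\geq N(Y|X)+\beta^2N(X)\,N(Y|X)^2.
\end{equation}
Since $N(X)N(Y|X)=N(Y)N(X|Y)$, dividing~\eqref{Eqn:Scalar} by $N(Y)$ gives~\eqref{Eqn:Rect}.

\subsection{Conditional Quantiles}

The conditional density $p(y|x)$ is proportional to $g(y)\exp(\beta xy-y^2/(2\nu))$. Writing $\mu(x)$ for its mean, we have
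\begin{equation*}
\partial_x\,p(y|x)=\beta\,(y-\mu(x))\,p(y|x).
\end{equation*}
Let $q(x,u)$, for $0<u<1$, be its $u$-quantile. By the implicit function theorem, $q$ is continuously differentiable. Differentiating $\int_{-\infty}^{q(x,u)}p(y|x)\,dy=u$ gives
\begin{equation}\label{Eqn:qx}
q_u=\frac{1}{p(q|x)},\qquad q_x=\beta\,L\,q_u,
\end{equation}
where
\begin{align*}
L(x,u)&:=\int_0^u\big(\mu(x)-q(x,s)\big)\,ds\\
&\step{a}{=}\int_0^u\!\!\int_u^1\big(q(x,t)-q(x,s)\big)\,dt\,ds\\
&\step{b}{=}\int_0^1K(u,r)\,q_u(x,r)\,dr
\end{align*}
and $K(u,r):=\min\{u,r\}(1-\max\{u,r\})$. Notes: (a) write $\mu(x)=\int_0^1q(x,t)\,dt$ and observe that the part $t<u$ cancels by antisymmetry; (b) write the difference as the integral of $q_u$ and use Tonelli's theorem. In particular, $L>0$ and $q_x>0$.

\subsection{A Lower Bound on the Speed of the Quantiles}

Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and put $\iota:=\phi\circ\Phi^{-1}$. The quantile function $\Phi^{-1}$ has derivative $1/\iota$, and $-\int_0^u\Phi^{-1}=\iota(u)$. Steps (a) and (b), applied to $\Phi^{-1}$, thus show that the kernel
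\begin{equation*}
\tilde K(u,r):=\frac{K(u,r)}{\iota(u)\,\iota(r)}
\end{equation*}
integrates to one in $r$. By symmetry it also integrates to one in $u$. Jensen's inequality gives
\begin{align*}
\log\frac{L(x,u)}{\iota(u)}
&=\log\int_0^1\tilde K(u,r)\,\iota(r)\,q_u(x,r)\,dr\\
&\geq\int_0^1\tilde K(u,r)\log\big(\iota(r)\,q_u(x,r)\big)\,dr.
\end{align*}
Integrate over $u$, and use $\int_0^1\log\iota=-\frac12\log(2\pi e)$ and $\int_0^1\log q_u\,du=h(Y|X=x)$. This yields
\begin{equation*}
\int_0^1\log L(x,u)\,du\geq h(Y|X=x)-\log(2\pi e).
\end{equation*}
Now apply~\eqref{Eqn:qx} and average over $X$ to get
\begin{equation}\label{Eqn:Speed}
\E\int_0^1\log q_x(X,u)\,du\ \geq\ \log\big(\beta N(Y|X)\big).
\end{equation}

\subsection{Rotation}

Let $G_1$ and $G_2$ be independent standard normal variables. Let $\xi$ be the increasing map for which $\xi(G_1)$ has the law of $X$. It is continuously differentiable, and $\E\log\xi'(G_1)=\frac12\log N(X)$. We may take
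\begin{equation*}
X=\xi(G_1),\qquad Y=\psi(G_1,G_2):=q\big(\xi(G_1),\Phi(G_2)\big).
\end{equation*}
The partial derivatives $\psi_1=q_x\,\xi'$ and $\psi_2=q_u\,\phi$ are positive. From~\eqref{Eqn:qx} and~\eqref{Eqn:Speed},
\begin{align*}
e^{\E\log\psi_1}&\geq b_1:=\beta N(Y|X)\sqrt{N(X)},\\
e^{\E\log\psi_2}&= b_2:=\sqrt{N(Y|X)}.
\end{align*}
Let $(\ell_1,\ell_2)$ be the unit vector in the direction $(b_1,b_2)$. The variables $S:=\ell_1G_1+\ell_2G_2$ and $S':=\ell_1G_2-\ell_2G_1$ are independent and standard normal. For fixed $S'$, the variable $Y$ is an increasing function of $S$ with derivative $\ell_1\psi_1+\ell_2\psi_2$. Hence
\begin{align*}
h(Y)&\geq h(Y|S')\\
&\step{a}{=}\tfrac12\log(2\pi e)+\E\log(\ell_1\psi_1+\ell_2\psi_2)\\
&\step{b}{\geq}\tfrac12\log(2\pi e)+\log(\ell_1b_1+\ell_2b_2).
\end{align*}
Notes: (a) is the change-of-variables formula; (b) is Jensen's inequality for the convex function $(s,t)\mapsto\log(\ell_1e^s+\ell_2e^t)$. Thus $N(Y)\geq b_1^2+b_2^2$, which is~\eqref{Eqn:Scalar}. \hfill$\blacksquare$

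\section{Proof of Lemma~\ref{Lem:EPI} --- $n$ Letters}\label{Sec:EPI:n}

\subsection{Regular Densities}

Let $(\s{X},\s{Y})$ have the density~\eqref{Eqn:Regular}, and put $S_i:=(X_1^{i-1},Y_{i+1}^n)$. Given $S_i$, the density of the remaining variables is proportional to
\begin{equation*}
\Big[f(\s{x})\prod_{j>i}\gamma(x_j,y_j)\Big]\ \gamma(x_i,y_i)\ \Big[g(\s{y})\prod_{j<i}\gamma(x_j,y_j)\Big].
\end{equation*}
The first bracket now depends only on $x_i^n$, and the second only on $y_1^i$. Two facts follow. First, $(X_i,Y_i)$ has a regular density given $S_i$. Second, given $S_i$ we have the Markov chain $X_{i+1}^n\leftrightarrow X_i\leftrightarrow Y_i\leftrightarrow Y_1^{i-1}$. The chain rule, applied forwards for $\s{X}$ and backwards for $\s{Y}$, therefore gives
\begin{align*}
h(\s{X}|\s{Y})&=\sum_{i=1}^n h(X_i|Y_i,S_i),\\
h(\s{Y}|\s{X})&=\sum_{i=1}^n h(Y_i|X_i,S_i).
\end{align*}
Since $h(\s{X})\geq\sum_i h(X_i|S_i)$, we also have
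\begin{equation*}
I(\s{X};\s{Y})\geq\sum_{i=1}^n I(X_i;Y_i|S_i).
\end{equation*}
Apply the one-letter form of~\eqref{Eqn:Rect} for each $i$ and each value of $S_i$, and average. The convexity of the exponential function gives~\eqref{Eqn:Rect} for $(\s{X},\s{Y})$.

\subsection{Product Sets}

Let $p$ be the source density conditioned on $\set{A}\times\set{B}$. Choose continuous functions $f_j,g_j:\mathbb{R}^n\to[1/j,1]$ that converge almost everywhere to the indicators of $\set{A}$ and $\set{B}$. The corresponding normalised densities $p_j$ are regular. They converge to $p$ almost everywhere, and they are bounded by a fixed multiple of the source density. The same holds for their marginals. Since $|t\log t|\leq\sqrt t+t^2$, dominated convergence shows that $h(\s{X})$, $h(\s{Y})$ and $h(\s{X},\s{Y})$ converge. Thus~\eqref{Eqn:Rect} holds for $p$.

\subsection{Transcripts}

Return to the source law. Averaging~\eqref{Eqn:Rect} over the level sets of $\Pi$, and using convexity again, gives
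\begin{equation*}
e^{-2I(\s{X};\s{Y}|\Pi)/n}+\beta^2N(\s{X}|\s{Y},\Pi)\,N(\s{Y}|\s{X},\Pi)\leq1.
\end{equation*}
Multiply by $e^{2I(\s{X};\s{Y}|\Pi)/n}$ to get
\begin{equation*}
e^{2I(\s{X};\s{Y}|\Pi)/n}\geq1+\frac{\beta^2}{(2\pi e)^2}\,e^{2h(\s{X},\s{Y}|\Pi)/n}.
\end{equation*}
Finally, $h(\s{X},\s{Y}|\Pi)=\frac n2\log\big((2\pi e)^2\nu\big)-H(\Pi)$ and $\beta^2\nu^2=\rho^2$. This proves~\eqref{Eqn:EPI}. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{Thm:A} --- Converse}\label{Sec:A:Con}

All of our bounds are continuous. In each converse it is therefore enough to consider one code whose rates and distortions are at most $(C,R_1,R_2,D_1,D_2)$.

Let $O$ denote what the receiver observes. The Gaussian rate-distortion bound gives
\begin{equation}\label{Eqn:RD}
D_1\geq e^{-2I(\s{X};O)/n},\qquad D_2\geq e^{-2I(\s{Y};O)/n}.
\end{equation}
In both modes $H(O)\leq n(R_1+R_2)$, so $D_k\geq\theta$. Since $O$ is a function of the sources,
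\begin{equation*}
I(\s{X};O)+I(\s{Y};O)=H(O)+I(\s{X};\s{Y})-I(\s{X};\s{Y}|O).
\end{equation*}
Together with $e^{-2I(\s{X};\s{Y})/n}=\nu$, this gives
\begin{equation}\label{Eqn:Product}
D_1D_2\geq\theta\,\nu\,e^{2I(\s{X};\s{Y}|O)/n}.
\end{equation}

In Mode~A, the observation $O$ is a transcript. Lemma~\ref{Lem:EPI} then turns~\eqref{Eqn:Product} into~\eqref{Eqn:WTVb}.

For~\eqref{Eqn:A}, put $\Pi:=(T,M_2)$. Then
\begin{align*}
D_1&\step{a}{\geq}e^{-2m_1}\,e^{-2I(\s{X};\Pi)/n}\\
&\step{b}{\geq}e^{-2(m_1+c_1)}\,\nu\,e^{2I(\s{X};\s{Y}|\Pi)/n}\\
&\step{c}{\geq}e^{-2R_1}\big(\nu+\rho^2e^{-2(R_2+c_1)}\big).
\end{align*}
Notes:
\begin{enumerate}
\item[a.] use~\eqref{Eqn:RD} and $H(M_1)\leq nm_1$;
\item[b.] $I(\s{X};\Pi)=I(\s{X};\s{Y})+I(\s{X};\Pi|\s{Y})-I(\s{X};\s{Y}|\Pi)$, and, given $\s{Y}$, the conference messages of BS(1) determine $\Pi$;
\item[c.] apply Lemma~\ref{Lem:EPI} with $H(\Pi)\leq n(c_1+R_2)$.
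\end{enumerate}
Since $c_1\leq\min\{C,R_1\}$, this proves~\eqref{Eqn:A} for $k=1$. The case $k=2$ is symmetric. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{Thm:A} --- Achievability}\label{Sec:A:Ach}

\subsection{A Binning Lemma}

All of our codes are sequences of Wyner-Ziv steps. We use the following form of such a step, which rests on the Poisson construction of~\cite{LE,LA}. It produces exactly Gaussian codewords, so that steps can be composed directly.

\begin{lemma}\label{Lem:Bin}
Let $(S,Z)$ be jointly Gaussian vectors, and let $Q$ be a linear function of $S$ plus independent nondegenerate Gaussian noise. Suppose that the terminals share randomness that is independent of the iid sequence $(\s{S},\s{Z})$. A terminal holding $\s{S}$ can select a codeword $\s{Q}$ and an infinite binary \emph{label}, by a rule that does not depend on $Z$, such that:
\begin{enumerate}
\item $(\s{S},\s{Z},\s{Q})$ is iid with the law of $(S,Z,Q)$; and
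\item for every $\epsilon>0$, the codeword and its whole label can be recovered, with probability tending to one, from $\s{Z}$ and a label prefix of rate $I(S;Q|Z)+3\epsilon$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let the shared randomness be a Poisson process of triples $(\s{q},b,t)$. Its intensity is the product of $P_Q^n$, the fair-coin law on labels $b$, and Lebesgue measure on $t>0$. Let $\Lambda(\s{q}|\s{s})$ and $\Lambda(\s{q}|\s{z})$ be the densities of $P_{Q|S}^n$ and $P_{Q|Z}^n$ with respect to $P_Q^n$. Select the point that minimises $t/\Lambda(\s{q}|\s{S})$.

Condition on $(\s{S},\s{Z})$. Dividing $t$ by $\Lambda(\s{q}|\s{S})$ gives a Poisson process in which $P_Q^n$ is replaced by $P_{Q|S}^n$. The selected codeword therefore has the required law, and the minimum is a unit exponential variable. Given the selected point, the other points form a Poisson process with at most the original intensity.

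By the law of large numbers, the selected point satisfies
\begin{equation*}
t\leq e^{n(I(S;Q)+\epsilon)},\qquad\Lambda(\s{q}|\s{Z})\geq e^{n(I(Z;Q)-\epsilon)}
\end{equation*}
with probability tending to one. The decoder looks for a point with these properties and the given prefix. By Markov's inequality, the second property has $P_Q^n$-probability at most $e^{-n(I(Z;Q)-\epsilon)}$. Since $I(S;Q)-I(Z;Q)=I(S;Q|Z)$, the expected number of wrong candidates is at most $e^{-n\epsilon}$.
\end{IEEEproof}

We say that a terminal \emph{describes} $Q$ when it sends such a prefix, and we omit the terms in $\epsilon$. Each codeword uses its own Poisson process. The receiver forms the linear estimates of the sources from the codewords that it has decoded.

It remains to remove the shared randomness. Declare a failure if a decoding step errs, if an empirical distortion exceeds the corresponding conditional variance by $\epsilon$, or if a source has squared norm above $2n$. The failure probability tends to zero, so it does so for some fixed values of the shared randomness. Project each estimate onto the ball of radius $\sqrt{2n}$. Outside the failure event, this does not increase the error. By the Cauchy-Schwarz inequality, the failure event then adds $o(1)$ to the expected distortions.

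\subsection{Code Construction}\label{Sec:Construction}

For $u,a\geq0$, let $U:=\sqrt u\,X+N_U$ and $A:=\sqrt a\,Y+N_A$, with independent standard normal noises. A direct computation gives
\begin{align*}
e^{-2I(X,Y;U,A)}&=\theta(u,a):=\frac{1}{1+u+a+\nu ua},\\
\Var(X|U,A)&=(1+\nu a)\,\theta(u,a),\\
\Var(Y|U,A)&=(1+\nu u)\,\theta(u,a),
\end{align*}
and
\begin{equation}\label{Eqn:Identity}
(1+\nu u)(1+\nu a)=\rho^2+\frac{\nu}{\theta(u,a)}.
\end{equation}

Let $\underline D_k$ be the right-hand side of~\eqref{Eqn:A}, so that $\theta\leq\underline D_k\leq\omega_k$. From $e^{-2R_1}+e^{-2R_2}\leq1+\theta$ and~\eqref{Eqn:WTVb},
\begin{equation*}
\underline D_1\underline D_2\leq\omega_1\omega_2\leq\nu\theta+\rho^2\theta^2\leq D_1D_2.
\end{equation*}
We can therefore choose $\delta_k\in[\underline D_k,D_k]$ with $\delta_1\delta_2=\nu\theta+\rho^2\theta^2$. Define $a,u\geq0$ by $\delta_1=(1+\nu a)\theta$ and $\delta_2=(1+\nu u)\theta$. By~\eqref{Eqn:Identity}, $\theta(u,a)=\theta$. Hence $(U,A)$ gives the distortions $(\delta_1,\delta_2)$, and
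\begin{equation}\label{Eqn:SumExact}
R_1+R_2=I(Y;A)+I(X;U|A).
\end{equation}

If $\delta_k>\omega_k$ for both $k$, then~\eqref{Eqn:WTV} holds and no conference is needed. By symmetry, we may assume that $\delta_1\leq\omega_1$. For $0\leq s\leq u$, replace $U$ by the equivalent pair
\begin{equation*}
U_0:=\sqrt s\,X+N_0,\qquad U_1:=\sqrt{u-s}\,X+N_1,
\end{equation*}
with independent standard normal noises. Define the continuous functions
\begin{align*}
c(s)&:=I(X;U_0|Y)=\tfrac12\log(1+\nu s),\\
m(s)&:=I(X;U_1|U_0,A).
\end{align*}
The chain rule gives $\theta(s,a)=\theta e^{2m(s)}$. Applying~\eqref{Eqn:Identity} to $(s,a)$ and multiplying by $\theta$ gives
\begin{equation}\label{Eqn:Key}
\delta_1=e^{-2c(s)}\big(\nu e^{-2m(s)}+\rho^2\theta\big),\quad0\leq s\leq u.
\end{equation}
We have $c(0)=0$ and $m(u)=0$. By~\eqref{Eqn:Key}, the assumption $\delta_1\leq\omega_1$ means that $m(0)\geq R_1$.

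\subsection{Encoding and Decoding}

In the conference, BS(1) describes $U_0$ at rate $c(s)$. BS(2) uses $\s{Y}$ to recover the whole label. It then sends the receiver the further label bits that bring the prefix up to rate $I(X;U_0|A)$, and it describes $A$ at rate $I(Y;A)$. Finally, BS(1) describes $U_1$ at rate $m(s)$. The receiver decodes $\s{A}$, $\s{U}_0$ and $\s{U}_1$ in that order. By~\eqref{Eqn:SumExact}, it receives a total rate of $R_1+R_2$.

\subsection{Rate Analysis}

The rate of BS(1) is $c(s)+m(s)$, which is at least $R_1$ at $s=0$. At $s=u$ it is at most $R_1$, by~\eqref{Eqn:Key} and $\delta_1\geq\underline D_1\geq e^{-2R_1}(\nu+\rho^2\theta)$. Choose $s$ with $c(s)+m(s)=R_1$. The rate of BS(2) is then $R_2$, and~\eqref{Eqn:Key} becomes
\begin{equation*}
\delta_1=\nu e^{-2R_1}+\rho^2\theta e^{-2c(s)}.
\end{equation*}
Since $\delta_1\geq\underline D_1$, we have $c(s)\leq C$. \hfill$\blacksquare$

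\section{Proof of Theorem~\ref{Thm:B} --- Converse}\label{Sec:B:Con}

Here $O=(M_1,M_2)$, which need not be a transcript. The bounds~\eqref{Eqn:RD}, \eqref{Eqn:Product} and $D_k\geq\theta$ still hold.

For odd $j$, the message $T_j$ is a function of $(\s{X},T_1^{j-1})$, so
\begin{equation*}
I(\s{X};\s{Y}|O,T_1^{j-1})=I(\s{X},T_j;\s{Y}|O,T_1^{j-1})\geq I(\s{X};\s{Y}|O,T_1^{j}).
\end{equation*}
The same conclusion holds for even $j$. Thus $I(\s{X};\s{Y}|O)\geq I(\s{X};\s{Y}|O,T)$. The pair $(O,T)$ is a transcript with entropy at most $n(R_1+R_2+C)$. Lemma~\ref{Lem:EPI} and~\eqref{Eqn:Product} now give~\eqref{Eqn:Bb}.

For~\eqref{Eqn:Ba}, put $\Pi:=(T,M_2)$ and $\Delta:=\frac1nI(\s{X};T|M_2)$. Since $M_2$ is a function of $(\s{Y},T)$,
\begin{align}
\notag
I(\s{X};M_2)+n\Delta+I(\s{X};\s{Y}|\Pi)&=I(\s{X};\s{Y},T)\\
&\leq I(\s{X};\s{Y})+nc_1.\label{Eqn:B1}
\end{align}
Given $\s{X}$, the conference messages of BS(2) determine $T$. Hence
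\begin{align}
\notag
H(\Pi)&=H(M_2)+n\Delta+H(T|\s{X},M_2)\\
&\leq n(R_2+\Delta+c_2).\label{Eqn:B2}
\end{align}
It follows that
\begin{align*}
e^{2R_1}D_1&\step{a}{\geq}e^{-2I(\s{X};M_2)/n}\\
&\step{b}{\geq}e^{2(\Delta-c_1)}\,\nu\,e^{2I(\s{X};\s{Y}|\Pi)/n}\\
&\step{c}{\geq}\nu e^{2(\Delta-c_1)}+\rho^2e^{-2(R_2+c_1+c_2)}\\
&\step{d}{\geq}e^{-2C}\big(\nu+\rho^2e^{-2R_2}\big).
\end{align*}
Notes:
\begin{enumerate}
\item[a.] use~\eqref{Eqn:RD} and $H(M_1)\leq nR_1$;
\item[b.] use~\eqref{Eqn:B1};
\item[c.] use Lemma~\ref{Lem:EPI} and~\eqref{Eqn:B2}, and note that $\Delta$ cancels in the second term;
\item[d.] $\Delta\geq0$ and $c_1+c_2\leq C$.
\end{enumerate}
This is $D_1\geq e^{-2C}\omega_1$. The case $k=2$ is symmetric. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{Thm:B} --- Achievability}\label{Sec:B:Ach}

Assume~\eqref{Eqn:WTVb} and~\eqref{Eqn:Ba}. Let $\underline D_k$ now be the right-hand side of~\eqref{Eqn:Ba}. Again $\theta\leq\underline D_k\leq\omega_k$, so the construction of Section~\ref{Sec:Construction} applies, and we may assume that $\delta_1\leq\omega_1$.

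The code is the same, except that BS(2) sends the entire label prefix of rate $I(X;U_0|A)$. The rate of BS(1) is now $m(s)$. Since $m(0)\geq R_1\geq m(u)$, we can choose $s$ with $m(s)=R_1$. By~\eqref{Eqn:SumExact}, the rate of BS(2) is $R_2$. Equation~\eqref{Eqn:Key} becomes $\delta_1=e^{-2c(s)}\omega_1$, and $\delta_1\geq\underline D_1$ gives $c(s)\leq C$. \hfill$\blacksquare$

\section{Proof of Corollary~\ref{Cor}}\label{Sec:Cor}

Given $\s{Z}=\s{z}$, the pair $(\s{X},\s{Y})$ is a shifted and rescaled copy of our source, with $\nu=v/\sigma^2$. Apply~\eqref{Eqn:Ba} for each $\s{z}$ and average to obtain the bound on $D$. The bound on $D_\text{h}$ follows from $I(\s{X};T|\s{Y})\leq nC$.

For achievability, use the code of Section~\ref{Sec:B:Ach} for this conditional source, with
\begin{equation*}
\delta_1=\max\{\theta,e^{-2C}\omega_1\},\qquad\delta_2=(\nu\theta+\rho^2\theta^2)/\delta_1.
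\end{equation*}
These values satisfy $\delta_1\leq\omega_1$ and $\delta_2\geq\omega_2\geq\theta$, as the construction requires. The BSs apply the test channels to the rescaled sources without removing the shift, and the receiver adds $\s{Z}$ to its side information in every step. Its rates and distortion are then those of the conditional source. BS(2) must decode without $\s{Z}$, but the Markov chain gives $I(X;U_0|Y)=I(X;U_0|Y,Z)=c(s)$.

BS(1) spends the remaining conference rate $C-c(s)$ on one more Gaussian description of $X$, which BS(2) decodes using $(\s{Y},\s{U}_0)$. The distortion at the helper is then $ve^{-2C}$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{Thm:Sum} --- Converse}\label{Sec:Sum:Con}

Put $\tau:=e^{-2C}$, $d_k:=D_k/\nu$ and $x:=\beta^2D_1D_2=\rho^2d_1d_2$. Since $d_1,d_2<1/2$, we have $2x<d$. We must show that $R_\text{sum}(C)-R_\text{joint}=\eta x\tau/2$.

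For $y\geq0$, let $\Gamma(y)\geq1$ solve $\Gamma^2-\Gamma=y$. Then $\Gamma\leq1+y$ and $\log\Gamma\geq1-1/\Gamma=y/\Gamma^2$. Hence
\begin{equation}\label{Eqn:Gamma}
y(1-2y)\leq\log\Gamma(y)\leq y.
\end{equation}
For an achievable rate pair, put
\begin{equation*}
F:=e^{2(R_1+R_2-R_\text{joint})}=\frac{D_1D_2}{\nu\theta}.
\end{equation*}
Dividing~\eqref{Eqn:Bb} by $\nu\theta$ gives $F\geq1+x\tau/F$, so $F\geq\Gamma(x\tau)$. By~\eqref{Eqn:Gamma}, $\eta\geq1-2x\geq1-d$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{Thm:Sum} --- Achievability}\label{Sec:Sum:Ach}

Separate encoders lose rate because their two estimation errors are correlated. In the following code, BS(1) tells BS(2) about its quantisation error, and BS(2) shifts its quantiser to cancel part of that correlation. The receiver never decodes the conference message.

By symmetry, assume that $d=d_2$. Assume also that $\tau<1$. The case $C=0$ follows by letting $\tau\to1$, because the set of achievable tuples is closed.

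\subsection{Code Construction}

Put $g:=\Gamma(x\tau^2)$ and
\begin{equation*}
P:=\begin{pmatrix}g/D_1&-\beta\tau\\-\beta\tau&g/D_2\end{pmatrix}.
\end{equation*}
Then $\det P=g/(D_1D_2)$, and $P^{-1}$ has diagonal $(D_1,D_2)$. Define
\begin{align*}
a&:=\frac g{D_2}-\frac1\nu,&
\alpha&:=\frac{\beta(1-\tau)}a,&
p&:=\frac g{D_1}-a\alpha^2,\\
w&:=p-\frac1\nu,&
u&:=\frac{p(1-\tau)}\tau,&
\zeta&:=\frac{a\alpha^2}u.
\end{align*}
Since $g\geq1$, we have $a\geq(1-d_2)/D_2>0$ and
\begin{equation*}
aw\geq\frac{(1-d_1)(1-d_2)-x}{D_1D_2}>0,\qquad
ap\geq\frac{1-d-x}{D_1D_2}.
\end{equation*}
It follows that
\begin{equation}\label{Eqn:zeta}
\zeta=\frac{\beta^2\tau(1-\tau)}{ap}\leq\frac{x\tau(1-\tau)}{1-d-x}<1.
\end{equation}
Let $N_1,N_2,N_3$ be independent centred Gaussian noises with variances $1/w$, $1/u$ and $(1-\zeta)/a$. With $\lambda:=w/p$, set
\begin{align*}
W&:=X+N_1,\\
V&:=X-\lambda W+N_2,\\
A&:=Y+\alpha V+N_3.
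\end{align*}

\subsection{Encoding and Decoding}

We use Lemma~\ref{Lem:Bin} three times. BS(1) describes $W$ to the receiver at rate $I(X;W)$. It selects $\s{V}$ from $(\s{X},\s{W})$ and describes it to BS(2) at rate $I(X,W;V|Y)$. BS(2) then selects $\s{A}$ from $(\s{Y},\s{V})$ and describes it to the receiver at rate $I(Y,V;A|W)$.

\subsection{Rate and Distortion Analysis}

We have $\Var(X|W,Y)=1/p$, and $\lambda$ is the coefficient of $W$ in $\E[X|W,Y]$. Thus $\Var(X-\lambda W|Y)=1/p$, and the conference rate is
\begin{equation*}
I(X,W;V|Y)=\tfrac12\log(1+u/p)=C.
\end{equation*}

Next, $A+\alpha\lambda W=\alpha X+Y+(\alpha N_2+N_3)$, and the noise in brackets has variance $1/a$. The inverse covariance matrix of $(X,Y)$ given $(W,A)$ is therefore
\begin{equation*}
\begin{pmatrix}1/\nu+w+a\alpha^2&-\beta+a\alpha\\-\beta+a\alpha&1/\nu+a\end{pmatrix}=P.
\end{equation*}
Hence the distortions are $(D_1,D_2)$. The sum rate is
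\begin{align*}
I(X;W)&+I(Y,V;A|W)\\
&=I(X,Y;W,A)+I(V;A|X,Y,W)\\
&=\tfrac12\log(\nu\det P)-\tfrac12\log(1-\zeta)\\
&=R_\text{joint}+\tfrac12\log g-\tfrac12\log(1-\zeta).
\end{align*}
By~\eqref{Eqn:Gamma}, $\log g\leq x\tau^2$. By~\eqref{Eqn:zeta} and $2x<d$,
\begin{equation*}
-\log(1-\zeta)\leq\frac\zeta{1-\zeta}\leq\frac{x\tau(1-\tau)}{1-d-2x}\leq\frac{x\tau(1-\tau)}{1-2d}.
\end{equation*}
Adding these two bounds gives $\eta\leq1/(1-2d)$. \hfill$\blacksquare$

\end{document}
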